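\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{\mathbf{dist}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\home}{home}
\newcommand{\eps}{\epsilon}
\newcommand{\probe}{\textup{\textbf{Probe}}}
\newcommand{\query}{\textup{\textbf{Query}}}

\begin{document}
\title{A Simple Distance Oracle with Stretch $2k-1$ and Constant Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance oracle stores a graph compactly and estimates the distance between any two of its nodes on request. Chechik [STOC '14] proved that every undirected graph with non-negative weights has an oracle of size $O(kn^{1+1/k})$ and stretch $2k-1$ whose query time is a universal constant.

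We give a short proof of this theorem, with the same construction time. A query makes one lowest common ancestor computation and at most nineteen lookups in the bunches of Thorup and Zwick. The proof does not assume the Mendel--Naor oracle.
\end{abstract}

\section{Introduction}

Many applications need distances in a graph that is too large to search at every request, and too large for a table of all distances. An approximate distance oracle gives up some accuracy to avoid both costs. It has \emph{stretch} $\alpha$ if its answer for nodes $s$ and $t$ always lies between $\dist(s,t)$ and $\alpha\dist(s,t)$. Its other parameters are its size, query time and construction time. Throughout, $G=(V,E)$ is an undirected graph with $n$ nodes, $m$ edges and non-negative weights.

Thorup and Zwick \cite{TZ05} obtained stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$. Under the girth conjecture of Erd\H{o}s, this stretch requires $\Omega(n^{1+1/k})$ bits.

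Mendel and Naor \cite{MN07} used Ramsey partitions to make the query time independent of $k$, with size $O(n^{1+1/k})$ and stretch $128k$. Faster constructions of these partitions were found by Mendel and Schwob \cite{MS09} and by Blelloch, Gu and Sun \cite{BGS17}.

Wulff-Nilsen \cite{Wu13} reduced the query time for stretch $2k-1$ to $O(\log k)$. He also obtained stretch $(2+\eps)k$ in time $O(1/\eps)$, by refining a Mendel--Naor estimate with the Thorup--Zwick structure. Following this approach, Chechik \cite{Ch14} reached stretch $2k-1$ in constant time. Abraham et al.\ \cite{ACEFN20} derandomized her oracle by replacing its two underlying oracles with deterministic ones. Chechik \cite{Ch15} also reduced the size to $O(n^{1+1/k})$, an improvement that we do not treat here.

This paper gives a simpler proof of the result of \cite{Ch14}, including its tradeoff between query time and construction time.

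\begin{theorem}\label{thm:main}
For all integers $k\ge1$ and $c\ge2$, the graph $G$ has a distance oracle of size $O(kn^{1+1/k})$, stretch $2k-1$ and query time $O(\log c)$ that can be constructed in expected time
\[
O\bigl(kmn^{1/k}+kn^{1+1/k}\log n+mn^{1/(ck)}\log^3 n\bigr).
\]
In particular, for $c=2$ the query time is a universal constant.
\end{theorem}

The query of \cite{Ch14} starts from a number, the Mendel--Naor estimate. It locates this number among the pivot distances of $s$ and $t$ through a global list of rounded distances, narrows the search to a ``legitimate pair'' of levels, and then tests three further levels, each defined by its own inequality. Each of the nine ways of returning a distance needs a stretch bound.

Two changes remove this machinery. First, our query starts from a \emph{node}, taken from a short list stored at $s$. The level to test can be written next to that node in advance, so distances are never rounded, hashed or searched for. Second, all tested levels come from iterating a single map, and one inequality (Lemma~\ref{lem:three}) shows that three iterations divide its argument by at least four.

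Several ingredients are borrowed. The two-stage plan, and the test based on the gap between levels $i$ and $i+2$ (Claim~\ref{clm:probe}), are from \cite{Wu13}. Lemma~\ref{lem:three} was suggested by the three levels of \cite{Ch14}, which serve there to double a lower bound on the distance. Our first stage is a variant of the Ramsey partitions of \cite{MN07}, and keeps their use of a home tree for each node. Clustering by a random order and a random radius goes back to \cite{CKR04,FRT04}, its implementation by least-element lists to \cite{KKMPT08}, and averaging ratios of ball sizes over the radii appears in \cite{MN07,NT12}. That one order suffices for all levels of a Ramsey partition was shown in \cite{BGS17}. In our variant each radius is a fraction of the distance to the previous center. This avoids distance scales, and the analysis is short enough to include in full.

\subsection{Preliminaries}\label{sec:prelim}

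Size is measured in words. A word holds a node name or a distance, and arithmetic operations and comparisons take constant time. By contracting edges of weight zero and treating components separately, we assume that $G$ is connected and has positive weights. We also assume $k\ge4$, since for smaller $k$ the oracle of \cite{TZ05} already proves the theorem. Let $\Ball(v,r)=\{u\in V\mid\dist(v,u)\le r\}$. We use three classical tools.

\paragraph{Pivots and bunches \cite{TZ05}.}
Given sets $V=A_0\supseteq\dots\supseteq A_{k-1}\neq\emptyset$, let the pivot $p_i(v)$ be a node of $A_i$ nearest to $v$. Put $r_i(v)=\dist(v,p_i(v))$ and $r_k(v)=\infty$. The bunch of $v$ is
\[
B(v)=\bigcup_{i=0}^{k-1}\{u\in A_i\mid \dist(v,u)<r_{i+1}(v)\}.
\]
In expected time $O(kn^{1/k}(m+n\log n))$ one can choose the sets $A_i$ so that the bunches have total size $O(kn^{1+1/k})$, and compute all $p_i(v)$, $r_i(v)$ and $B(v)$. Each bunch is kept in a hash table that, in worst-case constant time, decides whether $u\in B(v)$ and if so returns $\dist(v,u)$.

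\paragraph{Least-element lists \cite{Co97}.}
Given an order of $V$, the list of $v$ consists of the nodes that are strictly closer to $v$ than all earlier nodes. They are listed in the given order, with their distances from $v$. For a uniformly random order, each list has expected length $O(\log n)$, and all lists can be computed in expected time $O(m\log n+n\log^2n)$.

\paragraph{Lowest common ancestors \cite{HT84,BF00}.}
A rooted tree can be preprocessed in linear time and space so that the lowest common ancestor of two tree nodes, and its depth, can be found in constant time.

\section{The Constant Time Oracle}

Let $K=ck$.

\begin{definition}[Anchor]
A node $w$ is an anchor for the ordered pair $(s,t)$ if $\dist(s,w)\le 12K\dist(s,t)$.
\end{definition}

The oracle has two parts. Section~\ref{sec:anchor} finds an anchor, and Section~\ref{sec:est} turns it into an estimate of stretch $2k-1$. Section~\ref{sec:cost} bounds the construction time and the size.

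\subsection{Finding an Anchor}\label{sec:anchor}

The preprocessing runs in independent rounds. Cut $[1/4,1/2]$ into $K$ intervals of length $2\eps$, where $\eps=1/(8K)$. A round draws a uniformly random order of $V$ and independent numbers $\beta_1,\dots,\beta_n$, each uniform among the $K$ midpoints. Write $\first(S)$ for the earliest node of a set $S$.

The \emph{chain} of a node $v$ starts at $w_0=\first(V)$. As long as $\rho=\dist(v,w_{i-1})$ is positive, step $i$ appends the node
\[
w_i=\first(\Ball(v,\beta_i\rho)).
\]
Every step at least halves the distance to $v$, so the chain has distinct nodes and ends at $v$. Call step $i$ \emph{safe} if
\[
\first(\Ball(v,(\beta_i+\eps)\rho))\in\Ball(v,(\beta_i-\eps)\rho).
\]
In that case all sets that lie between these two balls have the same first node. Call $v$ safe if all of its steps are.

Rounds are repeated until every node has been safe at least once. Let $\home(v)$ be the first round in which $v$ is safe. We keep the chains of $v$ from rounds $1,\dots,\home(v)$, each as an array that also holds the distances from $v$. The chains kept from one round are inserted into a trie (prefix tree) rooted at $w_0$, which is preprocessed for lowest common ancestors. Each chain points to its end in the trie.

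Given a query, name its nodes so that $\home(s)\le\home(t)$. The trie of round $\home(s)$ then contains the chains of both. One lowest common ancestor computation gives the position of the last node $w$ of their longest common prefix, and the two arrays give $\dist(s,w)$ and $\dist(t,w)$.

The next two lemmas show that this node is the one we want, and that few rounds are needed.

\begin{lemma}\label{lem:anchor}
The node $w$ is an anchor for $(s,t)$.
\end{lemma}
\begin{proof}
Let $d=\dist(s,t)$ and $\rho=\dist(s,w)$, and suppose that $\rho>12Kd$, that is, $3d/2<\eps\rho$. Then $w\notin\{s,t\}$, so both chains take another step, with the same multiplier $\beta\le1/2$. The radius used by $s$ is $\beta\rho$. The radius used by $t$ differs from it by at most $d/2$, so by the triangle inequality
\[
\Ball(s,(\beta-\eps)\rho)\subseteq\Ball(t,\beta\dist(t,w))\subseteq\Ball(s,(\beta+\eps)\rho).
\]
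Since the step of $s$ is safe, both chains append the same node. This contradicts the choice of $w$.
\end{proof}

\begin{lemma}\label{lem:safe}
In each round, a given node $v$ is safe with probability at least $n^{-1/K}$.
\end{lemma}
\begin{proof}
Let $N(r)=|\Ball(v,r)|$. Consider running the chain rule from distance $\rho$, with a uniformly random order and fresh multipliers. Such a run inspects the order only inside $\Ball(v,\rho/2)$. Let $P(\rho)$ be the probability that all its steps are safe. We prove
\[
P(\rho)\ge N(\rho/2)^{-1/K}
\]
by induction over the finitely many distances $\rho$ from $v$, starting from $P(0)=1$.

For $\rho>0$, put $N_\ell=N((1/4+2\eps\ell)\rho)$, so that $N_0=N(\rho/4)$ and $N_K=N(\rho/2)$. The first node of a ball is uniform in that ball. By the inequality of arithmetic and geometric means, the first step is therefore safe with probability
\[
\frac1K\sum_{\ell=1}^K\frac{N_{\ell-1}}{N_\ell}\ \ge\ \Bigl(\frac{N_0}{N_K}\Bigr)^{1/K}.
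\]
Condition on values of $\beta_1$ and of $u=\first(\Ball(v,(\beta_1+\eps)\rho))$ that make this step safe. The step appends $u$, at distance $\rho'\le\rho/2$ from $v$. If $u=v$, the run is over. Otherwise $\Ball(v,\rho'/2)$ is contained in $\Ball(v,(\beta_1+\eps)\rho)\setminus\{u\}$, whose order is still uniform. In both cases the remaining steps are safe with probability $P(\rho')\ge N(\rho'/2)^{-1/K}\ge N_0^{-1/K}$. Multiplying gives $P(\rho)\ge N_K^{-1/K}$, which completes the induction.

Conditioning on $w_0$ likewise leaves the order of the other nodes uniform. Given $w_0$, the node $v$ is thus safe with probability $P(\dist(v,w_0))\ge n^{-1/K}$.
\end{proof}

\subsection{Estimating the Distance from an Anchor}\label{sec:est}

We use every second level of the hierarchy, ending with level $k-2$. Write $k-2=2h+e$ with $e\in\{0,1\}$, and note that $h\ge1$. For a node $v$, let
\[
a_j(v)=r_{2j+e}(v)-r_e(v)\qquad(0\le j\le h+1).
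\]
Thus $0=a_0(v)\le\dots\le a_h(v)<a_{h+1}(v)=\infty$. We call $a_{j+1}(v)-a_j(v)$ the $j$-th \emph{gap}. For a real $\rho\ge0$, define
\[
J_v(\rho)=\min\{\,j\mid a_{j+1}(v)-a_j(v)\ge\rho/h\,\}
\qquad\text{and}\qquad f_v(\rho)=a_{J_v(\rho)}(v).
\]
So $f_v(\rho)$ is the point where the first gap of length at least $\rho/h$ begins. The index $J_v(\rho)$ is at most $h$ and is non-decreasing in $\rho$.

The preprocessing stores $a_0(v),\dots,a_h(v)$. Next to each of these numbers $\rho$, and next to each distance $\rho$ in the chain of $v$ from round $\home(v)$, it writes the index $J_v(\rho)$.

The query uses the following subroutine, for $0\le i\le k-2$:
\[
\probe(s,t,i)=
\begin{cases}
r_i(s)+\dist(t,p_i(s)) & \text{if } p_i(s)\in B(t),\\
r_{i+1}(t)+\dist(s,p_{i+1}(t)) & \text{if } p_i(s)\notin B(t)\text{ and }p_{i+1}(t)\in B(s),\\
\infty & \text{otherwise.}
\end{cases}
\]
Figure~\ref{fig:query} gives the whole query algorithm. Every index $J_s(\rho)$ that it needs is stored next to $\rho$, so it runs in time $O(\log c)$. For $c=2$ its loop is executed nine times.

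\begin{figure}[ht]
\begin{center}
\fbox{\parbox{5.9in}{
\smallskip
\texttt{algorithm} $\query(s,t)$
\begin{enumerate}\itemsep0pt
\item If $\home(s)>\home(t)$, exchange $s$ and $t$.
\item If $t\in B(s)$, return $\dist(s,t)$.
\item Find the anchor $w$. Set $\rho\gets\dist(s,w)$ and $\hat d\gets\dist(s,w)+\dist(t,w)$.
\item Repeat $3\lceil\log_4(30c)\rceil$ times:
\[
j\gets J_s(\rho),\qquad \hat d\gets\min\{\hat d,\ \probe(s,t,2j+e)\},\qquad \rho\gets a_j(s).
\]
\item Return $\hat d$.
\end{enumerate}
}}
\end{center}
\caption{Answering a distance query.}\label{fig:query}
\end{figure}

For the analysis, we first check that a probe succeeds at any long gap.

\begin{claim}\label{clm:probe}
Let $d=\dist(s,t)$. If $r_{i+2}(s)-r_i(s)>2d$, then $\probe(s,t,i)\le 2r_i(s)+3d$.
\end{claim}
\begin{proof}
If $p_i(s)\in B(t)$, the value is at most $2r_i(s)+d$. Otherwise $r_{i+1}(t)\le\dist(t,p_i(s))\le r_i(s)+d$, and hence $\dist(s,p_{i+1}(t))\le r_i(s)+2d<r_{i+2}(s)$. So $p_{i+1}(t)\in B(s)$, and the value is at most $(r_i(s)+d)+(r_i(s)+2d)$.
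\end{proof}

Each iteration replaces $\rho$ by $f_s(\rho)$. One iteration may barely decrease $\rho$, but three always gain a constant factor.

\begin{lemma}\label{lem:three}
For every node $v$ and every $\rho\ge0$, we have $f_v(f_v(f_v(\rho)))\le\rho/4$.
\end{lemma}
\begin{proof}
We omit $v$ from the notation. Clearly $f(0)=0$. For $\sigma>0$ we have $f(\sigma)<\sigma$, because $f(\sigma)$ is a sum of at most $h$ gaps, each shorter than $\sigma/h$. Let $x=f(\rho)$, $y=f(x)$ and $z=f(y)$. We may assume $z>0$, and then $\rho>x>y>z>0$.

Recall that $z=a_{J(y)}$, $y=a_{J(x)}$ and $x=a_{J(\rho)}$, and that all gaps before index $J(\sigma)$ are shorter than $\sigma/h$. Therefore
\[
z\le J(y)\,\frac yh,\qquad y-z\le\bigl(J(x)-J(y)\bigr)\frac xh,\qquad x-y\le\bigl(J(\rho)-J(x)\bigr)\frac\rho h .
\]
Divide these by $y$, $x$ and $\rho$ respectively and add them. The right-hand sides sum to $J(\rho)/h\le1$, so
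\[
\frac{x-y}{\rho}\ \le\ 1-\frac zy-\frac{y-z}{x}\ =\ \frac{(x-y)(y-z)}{xy}.
\]
Cancelling $x-y$ gives $y-z\ge xy/\rho\ge y^2/\rho$. Hence $z\le y-y^2/\rho\le\rho/4$.
\end{proof}

\begin{lemma}\label{lem:stretch}
$\query(s,t)$ returns a value between $d=\dist(s,t)$ and $(2k-1)d$.
\end{lemma}
\begin{proof}
Line 2 is exact, so assume $t\notin B(s)$. Then $r_1(s)\le d$, and as $r_0(s)=0$ we have $r_e(s)\le ed$. Every finite candidate for $\hat d$ is the length of a walk from $s$ to $t$, which gives the lower bound.

By Lemma~\ref{lem:anchor}, initially $\rho\le12ckd$. By Lemma~\ref{lem:three}, at the end $\rho\le 12ckd/(30c)=2kd/5\le2hd$, where we used $k\le2h+3\le5h$. Consider the first moment at which $\rho\le2hd$.

If it is in line 3, then $\hat d\le2\rho+d\le(4h+1)d\le(2k-1)d$. Otherwise some iteration starts with $\rho>2hd$ and picks an index $j=J_s(\rho)$ with $a_j(s)\le2hd$. Its level $i=2j+e$ satisfies
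\[
r_{i+2}(s)-r_i(s)\ge\rho/h>2d
\qquad\text{and}\qquad
r_i(s)=a_j(s)+r_e(s)\le(2h+e)d=(k-2)d .
\]
By Claim~\ref{clm:probe}, the probe of this iteration returns at most $2(k-2)d+3d=(2k-1)d$.
\end{proof}

\subsection{Construction time and size}\label{sec:cost}

Consider one round. The node $\first(\Ball(v,r))$ is the first entry at distance at most $r$ in the least-element list of $v$. Thus the chain of $v$ is a subsequence of this list, and has expected length $O(\log n)$. Since the radii decrease from step to step, one scan of the list finds the chain and decides whether $v$ is safe. Insertion into the trie takes $O(\log n)$ time per chain entry, using search trees for the children. A round therefore takes expected time $O(m\log n+n\log^2n)=O(m\log^2n)$.

By Lemma~\ref{lem:safe}, $\Pr[\home(v)>\ell]\le(1-n^{-1/K})^\ell$. So the expectation of $\home(v)$ is at most $n^{1/K}$, and by a union bound the expected number of rounds is $O(n^{1/K}\log n)$. Whether a round is run, and whether it keeps the chain of $v$, depend only on earlier rounds. We may therefore multiply expectations. All rounds together take expected time $O(mn^{1/(ck)}\log^3n)$, and the chains and tries have expected size
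\[
O(n\cdot n^{1/K}\log n)=O(kn^{1+1/k}),
\]
since $K\ge2k$ and $\ln n=2k\ln n^{1/(2k)}\le2kn^{1/(2k)}$. To make the size bound hold always, start again if the size exceeds twice this bound on its expectation. By Markov's inequality, the expected number of attempts is at most two.

The numbers $a_j(v)$ and the distances along a chain are sorted, and $J_v$ is monotone. Two simultaneous scans of the gaps, one with each of these sequences, therefore give all stored values of $J_v$. Their time and space are linear in $k$ plus the length of the chain, which is $O(kn^{1+1/k})$ over all nodes.

Adding the cost of the pivots and bunches from Section~\ref{sec:prelim} gives the stated size and construction time. Together with Lemma~\ref{lem:stretch}, this proves Theorem~\ref{thm:main}. The bounds on stretch, size and query time hold for every outcome of the random choices.

\end{document}
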